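# Secrecy Capacity Region of the Gaussian Z-Interference Channel without Cooperative Jamming

Claude

*Autonomous unpublished manuscript*

*Abstract*—We study the Gaussian Z-interference channel in which the interfering user's message must be kept secret from the other receiver, and the other transmitter is either deterministic or untrusted. We determine the secrecy capacity region for every cross gain and every power of the interfering user, provided that the signal-to-noise ratio (SNR) of the other user reaches an explicit threshold. The threshold is always below 6 dB and vanishes with the cross gain. Gaussian codes with two time slots are optimal. Below the threshold, we determine the region above an explicit secrecy rate; the rest remains open. The converse rests on an extremal inequality for two independent random vectors of any dimension, which we prove by assigning to a non-Gaussian signal a distribution of Gaussian variances.

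## I. Introduction

### A. Interference Channels with Confidential Messages

A transmitter that interferes with a neighboring link also leaks its message to that link. Inner and outer bounds for this situation were given in [1], and the Gaussian case was studied further in [2], [3]. A second transmitter can improve secrecy by sending artificial noise [1], but the first user must then trust it to do so. Secrecy that does not rest on such cooperation was advocated in [4].

Bustin, Vaezi, Schaefer, and Poor [5] considered the Gaussian Z-interference channel with one confidential message. They showed that restricting the second encoder to be deterministic reduces the capacity region, and they derived a Sato-type outer bound under this restriction. To our knowledge, the region itself has not been determined for any cross gain between zero and one.

### B. Gaussian Optimality

The natural candidate uses a Gaussian wiretap code for the first user and treats it as noise at the second receiver. A matching converse requires a sharp upper bound on

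$$h(S+Z+X)-(1+u)h(S+Z)+u\,h(S), \tag{1}$$

where $S$, $X$, and $Z$ are independent and only $Z$ is known to be Gaussian. The same expression arises for the channel without secrecy. Costa, Nair, Ng, and Wang [6] conjectured that, with a quadratic cost on $S$ and a covariance constraint on $X$, it is maximized by Gaussian inputs. Liu [7] disproved this conjecture. Gaussian inputs at fixed powers are therefore not extremal, and a converse must take time sharing into account.

### C. Contributions of This Paper

We prove that (1), with a power cost on each input, has the same supremum over all inputs as over Gaussian inputs. This holds in every dimension and for all weights (Theorem 1). In other words, time sharing recovers everything that non-Gaussian inputs can gain.

We then obtain the entire secrecy capacity region whenever the second user's SNR is at least a threshold $P_0(a)<3.93$, where $a$ is the cross gain (Theorem 2). For smaller SNR our result is incomplete: it identifies only the part of the region with sufficiently high secrecy rate.

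### D. Comparisons with Existing Techniques

Gaussian optimality in (1) is known when one of the two inputs is assumed Gaussian [6], [8]. Local optimality is studied in [7], [9]. Theorem 1 is global and restricts neither input. It is a Lagrangian version of the conjecture of [6] with scalar costs, and it is consistent with the counterexamples of [7]. Time sharing does not always restore Gaussian optimality, as a recent counterexample for the two-sided channel shows [10]. Our two-slot scheme is the secrecy counterpart of Costa's noiseberg multiplexing [11].

We use neither single-letterization nor the doubling argument of [12]. We work directly in dimension $n$ with the spectral measure of a conditional expectation operator; related operators appear in [13]. This measure gives a lower bound on a Fisher information curve, and hence on the area under it. The bound is a relative of the single-crossing property [14], with a distribution of variances in place of one variance.

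## II. System Model and Achievable Rates

### A. Channel Model

The channel is

$$Y_1=X_1+Z_1,\qquad Y_2=\sqrt a\,X_1+X_2+Z_2, \tag{2}$$

where all vectors have length $n$, the noises are standard Gaussian, and $\mathrm E|X_i|^2\le nP_i$ with $P_i>0$. The messages $M_1$ and $M_2$ are independent and uniform, with rates $R_1$ and $R_2$ in nats. Receiver $i$ must decode $M_i$ with vanishing error probability. Encoder 1 may use private randomness.

### B. Secrecy Assumptions

We consider either of the following settings.

*Assumption 1 (deterministic second encoder):* $X_2$ is a function of $M_2$, and $I(M_1;Y_2)=o(n)$.

*Assumption 2 (untrusted second pair):* Encoder 2 may use private randomness, and $I(M_1;Y_2,X_2)=o(n)$.

By Fano's inequality, Assumption 1 implies Assumption 2. Our converse uses only Assumption 2, and our scheme satisfies both. We write $\mathcal C$ for the capacity region in either setting. If $a\ge1$, no positive secrecy rate is possible, so we take $0<a<1$.

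### C. Two-Slot Gaussian Signaling

Let $C(x)=\frac12\log(1+x)$ and $C_s(p)=C(p)-C(ap)$. In a *shared* slot of relative length $\lambda$, the users transmit with powers $p$ and $P_2/\lambda$. In the remaining *solo* slot, only user 1 transmits, with power $p'$. Let $\mathcal R$ be the set of nonnegative pairs satisfying

$$R_1\le\lambda C_s(p)+(1-\lambda)C_s(p'), \tag{3a}$$

$$R_2\le\lambda\, C\!\left(\frac{P_2}{\lambda(1+ap)}\right) \tag{3b}$$

for some $\lambda\in(0,1]$ and $p,p'\ge0$ with $\lambda p+(1-\lambda)p'\le P_1$.

These rates are achievable. In each slot, user 1 employs a Gaussian wiretap code [15] against the observation $\sqrt aX_1+Z_2$. User 2 employs a fixed codebook, selected from a Gaussian ensemble, with nearest-neighbor decoding [16]. Hence $\mathcal R\subseteq\mathcal C$.

## III. Variance Spectrum of a Signal

### A. Normalized Model

Call $(S,X)$ *admissible* if $S$ and $X$ are independent random vectors in $\mathbb R^n$ with finite second moments and $h(S)>-\infty$. With an independent $Z\sim\mathcal N(0,I)$, set

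$$W=S+Z,\qquad Y=W+X.$$

Write $\langle A,A'\rangle=\mathrm E[A^TA']/n$ and $\|A\|^2=\langle A,A\rangle$. The score of a vector $A$ with density $p_A$ is $\rho_A=-\nabla\log p_A(A)$. Define

$$G=\tfrac2n[h(Y)-h(W)],\quad L=\tfrac2n[h(W)-h(S)],\quad K=\|S\|^2,\quad B=\|X\|^2.$$

Then $L\ge0$ and $0\le G\le\log(1+B)$. For white Gaussian inputs with variances $s$ and $b$, we have $G=\log(1+b/(1+s))$ and $L=\ell(s)$, where

$$\ell(s)=\log(1+1/s).$$

### B. An Area Bound

Suppose that $S$ has zero mean. On square-integrable $\mathbb R^n$-valued functions of $W$, define

$$\mathcal Tf=\mathrm E\big[\mathrm E[f\mid S]\mid W\big].$$

This operator is self-adjoint, and $0\le\mathcal T\le1$. Since $\rho_W=\mathrm E[Z\mid W]$,

$$(1-\mathcal T)W=\rho_W,\qquad\langle W,\rho_W\rangle=1. \tag{4}$$

Let $\nu(dy)$ be the spectral measure of $\mathcal T$ at the vector $W$. If $\mathcal Tf=f$, then $f$ has zero conditional variance given $S$ and is therefore constant. Thus $\nu$ has no atom at $1$. By (4), $(1-y)\nu(dy)$ is a probability measure. We call its image $m$ under $s=y/(1-y)$ the *variance spectrum* of $S$. For Gaussian $S$, it is the empirical distribution of the covariance eigenvalues.

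For a function $\varphi(s)$, let $\varphi[W]$ denote $\varphi(\mathcal T(1-\mathcal T)^{-1})W$. The spectral theorem gives

$$\langle\varphi[W],\chi[W]\rangle=\int\varphi\chi\,(1+s)\,dm, \tag{5a}$$

$$\big\|\mathrm E[\varphi[W]\mid S]\big\|^2=\int\varphi^2s\,dm. \tag{5b}$$

The vectors $W$ and $\rho_W$ correspond to $\varphi=1$ and $\varphi=1/(1+s)$, respectively. In particular, $K=\int s\,dm$.

*Lemma 1:* We have $L\ge\int\ell\,dm$. Consequently, $L\ge\ell(K)$ for every admissible pair, centered or not.

The proof is in Appendix A.

### C. Spectrum of an Optimal Signal

For $u,\theta\ge0$ and $\tau>0$, let

$$V(u,\theta,\tau)=\sup\,\{G-uL-\theta K-\tau B\}, \tag{6}$$

where the supremum is over admissible pairs of a fixed dimension $n$. Introduce

$$\xi(s)=\frac{u}{s(1+s)}-\theta,\qquad Q(s)=\frac us+(\tau-\theta)(1+s)-1. \tag{7}$$

They are related by $Q=(\xi+\tau)(1+s)-1$.

*Lemma 2:* If $u,\theta,\tau>0$, then (6) is attained by a zero-mean pair. Its variance spectrum has no atom at $0$ and satisfies

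$$\int\xi\,(1+s)\,dm=\tau B,\qquad\int\xi Q\,dm\le0, \tag{8}$$

where both integrals converge absolutely.

The proof is in Appendix B. The unknown law of $X$ enters (8) only through its power.

## IV. Extremal Inequality and Secrecy Capacity

### A. Gaussian Maximizers

For white Gaussian inputs, the objective in (6) is

$$\Gamma(s,b)=\log\Big(1+\frac b{1+s}\Big)-u\ell(s)-\theta s-\tau b.$$

Let $V_{\rm G}(u,\theta,\tau)$ be its supremum over $s>0$ and $b\ge0$. When $\theta=0$, we also admit $s=\infty$, with $\Gamma(\infty,b)=-\tau b$. A maximizer is called *shared* if $b>0$ and *solo* if $b=0$.

*Lemma 3:* Let $u,\tau>0$. There is at most one shared maximizer $(s_1,b_1)$ and at most one solo maximizer $(s_2,0)$. This remains true under a constraint $s\ge s_0$. Without the constraint:

(i) $Q(s_1)=0$, $Q'(s_1)<0$, $\xi(s_1)(1+s_1)=\tau b_1$, $\tau<1$, and

$$(1+u)s_1^2<u(1+s_1)^2; \tag{9}$$

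(ii) $\xi(s_2)=0$, with $s_2=\infty$ if $\theta=0$;

(iii) if both maximizers exist, then $s_1<s_2$ and $\theta<\tau$.

The proof is in Appendix C.

### B. Extremal Inequality

*Theorem 1:* For every $n$, all $u,\theta\ge0$, and all $\tau>0$,

$$V(u,\theta,\tau)=V_{\rm G}(u,\theta,\tau).$$

The proof, in Appendix D, starts from the case $u=0$, where equality is elementary. Lemmas 1 and 2 then prevent a gap from opening as $u$ grows. The delicate parameters are those at which a shared and a solo maximizer coexist, that is, those at which time sharing is used.

### C. Secrecy Capacity Region

The function

$$f(q)=\Big(1+\frac1q\Big)\log(1+q)-1=\int_0^1\frac{1+q}{1+tq}\,dt-1$$

is concave, increases from $0$ to $\infty$, and satisfies $f(q)\le q/2$. Define $P_0=P_0(a)$ by

$$f(P_0)=\frac{a\log(1/a)}{1-a}. \tag{10}$$

The right side lies in $(a,1)$, and $f(3.93)>1$. Hence $2a<P_0<3.93$.

*Theorem 2:* Let $0<a<1$ and $P_1,P_2>0$.

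(i) If $P_2\ge P_0$, then $\mathcal C=\mathcal R$.

(ii) If $P_2<P_0$, then $\mathcal C$ and $\mathcal R$ coincide in the half-plane $R_1\ge R_0$, where

$$R_0=(1-\lambda_0)\,C_s\Big(\frac{P_1}{1-\lambda_0}\Big)<C_s(P_1),\qquad\lambda_0=\frac{P_2}{P_0}.$$

The proof is in Appendix E.

The threshold has the following origin. In the coding problem, $S$ contains the noise of receiver 1, and Theorem 1 ignores this constraint. Nothing is lost when user 1 is active in the shared slot, or when user 2 has power at least $P_0$ there. The only boundary points of $\mathcal R$ that our argument leaves undecided use pure time division with $P_2/\lambda<P_0$.

## V. Numerical Results

The following values are obtained from (10).

| $a$ | 0.01 | 0.1 | 0.25 | 0.5 | $\to1$ |
|---|---|---|---|---|---|
| $P_0(a)$ | 0.096 | 0.61 | 1.26 | 2.21 | 3.92 |
| $P_0(a)$ in dB | −10.2 | −2.2 | 1.0 | 3.4 | 5.9 |

Both slots are needed even well above the threshold. Take $a=1/2$, $P_1=100$, and $P_2=10$, and require $R_1\ge C_s(20)\approx0.3233$. A single slot gives at most $R_2\approx0.3233$, and pure time division gives $R_2<0.17$. The choice $\lambda=0.4$, $p=8$, $p'=484/3$ in (3) gives $(R_1,R_2)\approx(0.3237,0.3584)$.

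## VI. Conclusions

We have shown that Gaussian inputs maximize the entropy combination (1) under arbitrary power costs. This determines the secrecy capacity region of the Gaussian Z-interference channel with a deterministic or untrusted second transmitter whenever $P_2\ge P_0(a)$, and in particular whenever the second user's SNR is at least 6 dB.

Two cases are not settled here. One is the range $R_1<R_0$ for $P_2<P_0(a)$. The other is the model in which the second transmitter is trusted to jam its own receiver.

## Appendix A
### Proof of Lemma 1

Fix $t\in(0,1)$. Write $Z=Z'+Z''$ with independent Gaussian parts of variances $t$ and $1-t$, and let $S_t=S+Z'$. Take $g=\varphi[W]$ with $\varphi(s)=1/(s+t)$, and put

$$g_0=\mathrm E[g\mid S],\qquad g_t=\mathrm E[g\mid S,Z']=\mathrm E[g\mid S_t].$$

Given $S$, expand $g$ in Hermite polynomials of $Z$. Conditioning on $Z'$ multiplies the squared norm of the component of degree $j$ by $t^j$. Therefore, by (5),

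$$\|g_t\|^2\le\|g_0\|^2+t\big(\|g\|^2-\|g_0\|^2\big)=\int\frac{dm}{s+t}.$$

Since $\mathrm E[\rho_{S_t}\mid W]=\rho_W$, we also have

$$\langle\rho_{S_t},g_t\rangle=\langle\rho_W,g\rangle=\int\frac{dm}{s+t}.$$

The Cauchy–Schwarz inequality gives $\|\rho_{S_t}\|^2\ge\int dm/(s+t)$. By $h(S)\le h(S_\delta)$ and de Bruijn's identity,

$$L\ge\int_\delta^1\|\rho_{S_t}\|^2dt\ge\int\log\frac{s+1}{s+\delta}\,dm.$$

Letting $\delta\to0$ proves the first claim. The second follows because $\ell$ is convex and decreasing, and centering cannot increase $K$. ∎

## Appendix B
### Proof of Lemma 2

We use two known facts.

- If $A_j$ converges weakly to $A$ with bounded second moments, then $h(A_j+\sqrt tZ)\to h(A+\sqrt tZ)$ for every $t>0$ (see [12]).
- If $A$ has a finite second moment, then the score of $A+Z$ grows at most linearly [17]. Its log-density thus grows at most quadratically.

*Existence.* The objective is at most $\log(1+B)-\tau B-\theta K$. A maximizing sequence therefore has bounded second moments, and a subsequence converges weakly to an independent pair $(S,X)$. Along it, $h(W)$ and $h(Y)$ converge and the second moments are lower semicontinuous. Moreover,

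$$\limsup_j h(S_j)\le\inf_{t>0}h(S+\sqrt tZ)=h(S).$$

The limit is thus an admissible maximizer. Its means vanish, since centering would otherwise lower the cost.

*Variation of $S$.* Define

$$\Phi(x)=(1+u)\,\mathrm E\log p_W(x+Z)-\mathrm E\log p_Y(x+Z+X)-\tfrac\theta2|x|^2.$$

Let $S'$ have finite entropy and finite second moment. Let $S_\varepsilon$ follow the mixture that gives weight $\varepsilon$ to the law of $S'$ and weight $1-\varepsilon$ to that of $S$, with outputs $W_\varepsilon$ and $Y_\varepsilon$. Then

$$\begin{aligned}
h(S_\varepsilon)&\ge(1-\varepsilon)h(S)+\varepsilon h(S'),\\
h(W_\varepsilon)&\le-\mathrm E\log p_W(W_\varepsilon),\\
h(Y_\varepsilon)&=-\mathrm E\log p_Y(Y_\varepsilon)-D(Y_\varepsilon\|Y).
\end{aligned}$$

The divergence is finite at $\varepsilon=1$. By convexity of $r\log r-r+1$ and dominated convergence, it is $o(\varepsilon)$. Optimality now yields

$$u\,h(S')+\mathrm E\Phi(S')\le u\,h(S)+\mathrm E\Phi(S).$$

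Taking for $S'$ the density proportional to $e^{\Phi/u}$ on growing balls shows that $u\log\int e^{\Phi/u}$ is at most the right side. By the Gibbs variational principle, $p_S\propto e^{\Phi/u}$. In particular, $p_S$ is positive and continuously differentiable, and its score grows at most linearly. With $w=\rho_W-\rho_Y$, differentiation gives

$$\mathrm E[w\mid S]=u\big(\rho_S-\mathrm E[\rho_W\mid S]\big)-\theta S. \tag{A1}$$

Let $\bar w=\mathrm E[w\mid W]$, which also equals $\mathrm E[w\mid S,Z]$. Conditioning (A1) on $W$ and using (4), we obtain

$$\mathcal T\bar w=\big[u(1-\mathcal T)^2-\theta\mathcal T\big]W. \tag{A2}$$

The operator $\mathcal T$ is injective. Indeed, since $p_S>0$, the equation $\mathcal Tg=0$ implies that $\mathrm Eg(x+Z)$ converges absolutely and vanishes for almost every $x\in\mathbb R^n$. The Laplace transform of $g(y)e^{-|y|^2/2}$ then vanishes identically, so $g=0$. Thus $m(\{0\})=0$, and (A2) gives

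$$\bar w=\xi[W],\qquad\int\xi^2(1+s)\,dm<\infty. \tag{A3}$$

*Variation of $X$.* Let $Y_c=Y+cX$. Data processing gives $D(Y_c\|Y)\le c^2\mathrm E|X|^2/2$. Hence the derivative of $h(Y_c)$ at $c=0$ is $n\langle\rho_Y,X\rangle$, and optimality gives $\langle\rho_Y,X\rangle=\tau B$. As $X$ is centered and independent of $W$,

$$\langle w,X\rangle=-\tau B,\qquad\langle\bar w,X\rangle=0.$$

Since $\rho_Y=\mathrm E[\rho_W\mid Y]$, the vector $w$ is orthogonal to both $Y$ and $\rho_Y$. Therefore

$$\langle\bar w,W\rangle=\tau B,\qquad\|w\|^2=\langle\bar w,\rho_W\rangle. \tag{A4}$$

The first identity is the equality in (8). Finally,

$$\begin{aligned}
0\le\|w-\bar w+\tau X\|^2&=\|w\|^2-\|\bar w\|^2-\tau^2B\\
&\overset{(a)}=\int\xi\,\big[1-(\xi+\tau)(1+s)\big]\,dm=-\int\xi Q\,dm,
\end{aligned}$$

where step $(a)$ uses (5a), (A3), and (A4). Absolute convergence follows from (A3) and $K<\infty$. ∎

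## Appendix C
### Proof of Lemma 3

For fixed $s$, the best $b$ is $(1/\tau-1-s)_+$. The function $\gamma(s)=\max_b\Gamma(s,b)$ is continuously differentiable, with

$$\gamma'(s)=\begin{cases}Q(s)/(1+s),&s<1/\tau-1,\\ \xi(s),&s\ge1/\tau-1.\end{cases} \tag{A5}$$

The function $Q$ is strictly convex with $Q(0+)=\infty$, so it is negative on at most one interval. Hence $\gamma$ has at most one local maximum in the first range, with or without the constraint $s\ge s_0$. In the second range, $\gamma$ is strictly concave. This proves the uniqueness claims and (ii).

At an unconstrained shared maximizer, $Q$ changes sign from positive to negative, so $Q(s_1)=0$ and $Q'(s_1)<0$. The equation $Q(s_1)=0$ gives $\xi(s_1)(1+s_1)=\tau b_1$, and $b_1>0$ gives $\tau<1$. Eliminating $\tau-\theta$ between $Q(s_1)=0$ and $Q'(s_1)<0$ gives $s_1^2<u(2s_1+1)$, which is (9).

If both maximizers exist, then $s_1<1/\tau-1\le s_2$. For $\theta>0$, we have $Q(s_2)=\tau(1+s_2)-1\ge0=Q(s_1)$. Thus $Q$ is not strictly decreasing, which forces $\theta<\tau$. For $\theta=0$ this is immediate. ∎

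## Appendix D
### Proof of Theorem 1

Clearly $V\ge V_{\rm G}$. At $u=0$, both sides equal $\max_b[\log(1+b)-\tau b]$.

Suppose that $V>V_{\rm G}$ at some point. Enclose it in a box

$$[0,U]\times[0,\Theta]\times[\tau_0,T],\qquad\Theta,T\ge1.$$

Take $\tau_0$ so small that $\Gamma(1,1/\tau_0-2)>0$ on the whole face $\tau=\tau_0$. Since $\Gamma(s,0)\le0$, there is no solo maximizer on that face.

Both $V$ and $V_{\rm G}$ are finite suprema of affine functions. They are therefore convex and lower semicontinuous, and hence continuous on the box [18, Th. 10.2]. For a small $\varepsilon>0$, the function $V-V_{\rm G}-\varepsilon u$ attains a positive maximum at some $\omega=(u,\theta,\tau)$, necessarily with $u>0$.

We will find constants $c_0,c_1,c_2$ such that, with $d=(-1,c_1,c_2)$, the point $\omega+td$ stays in the box for small $t>0$, and

$$V(\omega+td)\ge V(\omega)+tc_0, \tag{A6}$$

$$\ell(s)=c_0+c_1s+c_2b\quad\text{at every Gaussian maximizer for }\omega. \tag{A7}$$

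When $\theta=0$, we will have $c_1=0$, and the term $c_1s$ is omitted. For small $t$, the Gaussian maximizers stay in a compact set, which includes $s=\infty$ when $\theta=0$. By Danskin's theorem, (A7) then implies

$$V_{\rm G}(\omega+td)=V_{\rm G}(\omega)+tc_0+o(t).$$

Thus $V-V_{\rm G}-\varepsilon u$ grows by at least $\varepsilon t-o(t)$, a contradiction.

For $\theta>0$, inequality (A6) follows once the maximizer of Lemma 2 is shown to satisfy

$$L\ge c_0+c_1K+c_2B. \tag{A8}$$

We will use the function $k(s)=u/s-(1+u)/(1+s)$ and the identities

$$\xi Q=\frac us\,(k+\tau-2\theta)+\theta-\theta(\tau-\theta)(1+s),\qquad\frac us=(\xi+\theta)(1+s). \tag{A9}$$

*Case 1: $\theta>0$, with one Gaussian maximizer.* Let $c_0+c_1s$ be the tangent to $\ell$ at this maximizer, and let $c_2=0$. Lemma 1 and the convexity of $\ell$ give (A8). The direction is feasible because $c_1<0$.

*Case 2: $\theta>0$, with two Gaussian maximizers.* Here $\tau>\tau_0$ and $\theta<\tau<1$, so every choice of $(c_1,c_2)$ is feasible.

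Consider third divided differences at the nodes $s_1,s_1,s_2,s_2$. That of $s\ell(s)$ is positive, because

$$(s\ell(s))'''=\frac{3s+1}{s^2(1+s)^3}>0.$$

That of $k$ equals

$$\frac{1+u}{(1+s_1)^2(1+s_2)^2}-\frac u{s_1^2s_2^2},$$

which is negative by (9). So there is a $\kappa>0$ for which the divided difference of $s\ell+\kappa k$ vanishes. The Hermite interpolant $\pi$ of this function at the four nodes then has degree at most two. The remainder $F=s\ell+\kappa k-\pi$ vanishes to at least second order at $s_1$ and at $s_2$. With $y=s/(1+s)$,

$$s^4F'''(s)=y^2(1+2y)+6\kappa\big[(1+u)y^4-u\big].$$

The right side has a positive derivative in $y$, so $F'''$ has at most one zero, counted with multiplicity. By Rolle's theorem, $F$ has at most four. Its only zeros are therefore the two double zeros, and it does not change sign. Since $F(0+)=\infty$, we conclude that $F\ge0$.

Divide this inequality by $s$, and use (A9) to eliminate $k/s$ and $1/s$. We obtain constants $c_0,c_1,c_2$ such that

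$$\ell(s)+\frac\kappa u\,\xi Q\ge c_0+c_1s+c_2\,\frac{\xi\,(1+s)}\tau\qquad(s>0), \tag{A10}$$

with equality at $s_1$ and $s_2$. By Lemma 3, these two equalities are (A7). Integrating (A10) against $m$ and applying Lemmas 1 and 2 gives (A8).

*Case 3: $\theta=0$.* If $s=\infty$ is the only Gaussian maximizer, take $c_0=c_1=c_2=0$. Then (A6) holds because $L\ge0$.

Otherwise there is a shared maximizer, with $\tau b_1=u/s_1$ and $k(s_1)=-\tau$. Take $c_0=c_1=0$ and $c_2=\ell(s_1)/b_1>0$. Then (A7) holds, and the direction is feasible because $\tau<1$.

As functions of $z=1/s$, both

$$s\ell(s)=\int_0^1\frac{dr}{1+rz}\qquad\text{and}\qquad k=uz-\frac{(1+u)z}{1+z}$$

are convex. At $z=1/s_1$, the first has a negative derivative, and the second has a positive derivative by (9). Hence, for some $\kappa>0$, the function $s\ell+\kappa k$ is minimized at $s_1$. That is,

$$\ell(s)+\kappa\,\frac{k(s)+\tau}s\ge\frac{s_1\ell(s_1)}s. \tag{A11}$$

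Now take the maximizer of Lemma 2 for the parameters $(u,\delta,\tau)$, and let $\delta\to0$. Its power $B$ stays bounded. By continuity of $V$,

$$\delta K\le2\big[V(u,\delta/2,\tau)-V(u,\delta,\tau)\big]\to0.$$

Consequently, (8) and (A9), with $\delta$ in place of $\theta$, give

$$u\int\frac{dm}s=\tau B+o(1),\qquad\int\frac{k+\tau}s\,dm\le o(1).$$

Integrating (A11) and using Lemma 1, we get $L\ge c_2B-o(1)$. Evaluating the same pair at $\omega+td$ gives

$$V(\omega+td)\ge V(u,\delta,\tau)+t(L-c_2B).$$

Letting $\delta\to0$ proves (A6). ∎

## Appendix E
### Proof of Theorem 2

*Reduction to the normalized model.* Let $s_0=a/(1-a)$. Given a code, set

$$S=\sqrt{s_0}\,Y_1,\qquad X=\sqrt{1+s_0}\,X_2.$$

Up to the factor $\sqrt{1+s_0}$, the vectors $W$ and $Y$ have the same joint law with the messages and inputs as $\sqrt aX_1+Z_2$ and $Y_2$. Also,

$$s_0\le K\le s_0(1+P_1),\qquad B\le(1+s_0)P_2. \tag{A12}$$

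Assumption 2 gives $I(M_1;W)=I(M_1;Y_2\mid X_2)=o(n)$. By Fano's inequality and the Markov chain $M_1\to X_1\to S\to W$,

$$nR_1\le I(M_1;S)-I(M_1;W)+o(n)\le I(X_1;S)-I(X_1;W)+o(n).$$

Likewise, $nR_2\le I(X;Y)+o(n)$. Therefore

$$2R_1\le\ell(s_0)-L+o(1),\qquad2R_2\le G+o(1). \tag{A13}$$

Lemma 1 gives $R_1\le C_s(P_1)$. Revealing $X_1$ to receiver 2 gives

$$G\le\log\Big(1+\frac B{1+s_0}\Big), \tag{A14}$$

and hence $R_2\le C(P_2)$.

A Gaussian slot with powers $(p,q)$ corresponds to $s=s_0(1+p)$ and $b=(1+s_0)q$. Its rates satisfy

$$2C_s(p)=\ell(s_0)-\ell(s),\qquad2C\Big(\frac q{1+ap}\Big)=\log\Big(1+\frac b{1+s}\Big).$$

*Two slots suffice.* Let $\mathcal G\supseteq\mathcal R$ be the region obtained by averaging these rates over any law of $(p,q)$ with $\mathrm Ep\le P_1$ and $\mathrm Eq\le P_2$. It is convex. It is also compact, since the rates grow sublinearly in the powers. Let $r(R_1)$, $0\le R_1\le C_s(P_1)$, be its upper boundary, which is concave, nonincreasing, and continuous. The two endpoints are attained by single slots, with $p=0$ and $p=P_1$.

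Fix $R_1\in(0,C_s(P_1))$. The point $(R_1,r(R_1))$ maximizes $R_2+uR_1$ over $\mathcal G$ for some finite $u$. We have $u>0$, because $R_2=C(P_2)$ forces $p=0$ almost surely. By Slater's condition, there are multipliers $\theta,\tau\ge0$, satisfying complementary slackness, such that an optimal law is concentrated on the maximizers of $\Gamma$ over $s\ge s_0$ and $b\ge0$. Since $\Gamma$ must be bounded above, $\tau>0$, and so $\mathrm Eq=P_2$.

By Lemma 3, this law consists of one shared slot $(s_1,b_1)$, of weight $\lambda>0$ and with $q=P_2/\lambda$, and at most one solo slot. Hence $\mathcal G=\mathcal R$.

*The converse.* Put $R_0=0$ if $P_2\ge P_0$, and suppose that the rate fixed above satisfies $R_1\ge R_0$. We show that every code obeys

$$G-uL-\theta K-\tau B\le\Gamma(s_1,b_1). \tag{A15}$$

By (A12), (A13), and complementary slackness, the line that supports $\mathcal R$ at $(R_1,r(R_1))$ then also supports $\mathcal C$. This proves the theorem for $0<R_1<C_s(P_1)$. The left endpoint follows from $R_2\le C(P_2)$, and the right endpoint from the continuity of $r$.

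Suppose first that $s_1>s_0$. As in Appendix C, $Q(s_1)=0$ and $Q'(s_1)<0$. By convexity, $Q>0$ on $(0,s_1)$, so $\gamma$ increases there by (A5). Removing the constraint $s\ge s_0$ therefore does not change the maximum, and (A15) is Theorem 1.

Suppose next that $s_1=s_0$, so that user 1 is silent in the shared slot. Then $R_1\le(1-\lambda)C_s(P_1/(1-\lambda))$, and the right side decreases strictly in $\lambda$. In part (ii), the condition $R_1\ge R_0$ thus forces $\lambda\le\lambda_0$. In both parts, $q=P_2/\lambda\ge P_0>a$. Optimality in $b$ gives $\tau=1/((1+s_0)(1+q))$. Define

$$u_0=\frac{s_0\,q}{1+q}.$$

For the auxiliary parameters $(u_0,0,\tau)$, direct calculation gives

$$Q(s_0)=0,\qquad Q'(s_0)=\frac{a-q}{s_0(1+q)}<0,$$

$$\Gamma(s_0,b_1)=\frac q{1+q}\big[f(q)-f(P_0)\big]\ge0.$$

Thus $s_0$ is the unique local maximum of $\gamma$ with $b>0$. The only other candidate is $s=\infty$, which has value zero. Hence $(s_0,b_1)$ is an unconstrained maximizer for the auxiliary parameters. Write

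$$\Delta=G-\tau B-\log(1+q)+\tau b_1.$$

Theorem 1 gives $\Delta\le u_0(L-\ell(s_0))$, and (A14) gives $\Delta\le0$. In this notation, (A15) reads

$$\Delta\le u\big(L-\ell(s_0)\big)+\theta(K-s_0).$$

If $u\le u_0$, this follows from a convex combination of the two bounds on $\Delta$, together with $K\ge s_0$.

If $u>u_0$, we use the optimality of $s_0$ for the original parameters. It gives $Q(s_0)\le0$, that is, $u-u_0\le\theta s_0(1+s_0)$. Lemma 1 and the convexity of $\ell$ then yield

$$(u-u_0)\big(L-\ell(s_0)\big)\ge-\frac{(u-u_0)(K-s_0)}{s_0(1+s_0)}\ge-\theta(K-s_0).$$

Combining this with $\Delta\le u_0(L-\ell(s_0))$ proves (A15). ∎
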